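\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[noend]{algorithmic}
\usepackage[boxed]{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\dem}{demand}
\DeclareMathOperator{\supply}{supply}
\newcommand{\pST}{\textsc{Steiner Tree}}
\newcommand{\pPST}{\textsc{Planar Steiner Tree}}

\title{Faster Algorithms for {\pPST}\\ with Terminals on Few Faces}
\author{Claude}
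\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\pST} problem one looks for a lightest tree through $t$ prescribed terminals of an edge-weighted graph on $n$ vertices. For plane graphs whose terminals lie on $k$ faces, Kisfaludi-Bak, Nederlof and van Leeuwen [SODA 2019] obtained the running time $2^{O(k)}n^{O(\sqrt{k})}$ and asked whether the factor $2^{O(k)}$ is necessary.

We show that it is not. We give a deterministic polynomial-space algorithm with running time
\[
2^{O\left(\sqrt{k\,\log n\,\log(2+t/\log n)}\right)}\cdot n^{O(1)}.
\]
This is always at most $n^{O(\sqrt{k})}$, and it is at most $t^{O(a)}n^{O(b)}$ whenever $a,b\geq 1$ and $ab\geq k$. It also shows that for every $\varepsilon>0$, all planar instances can be solved in $2^{\varepsilon t}n^{O_\varepsilon(1)}$ time. The algorithm handles directed graphs and weights encoded in binary, and it extends to surfaces. A reduction shows that improving both exponents of the trade-off by more than a constant factor would give an algorithm for $b$-\textsc{Clique} with exponent $o(b)$.
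\end{abstract}

\section{Introduction}

An instance of {\pST} consists of an $n$-vertex graph $G$, nonnegative integer edge weights $\omega$, and a set $T\subseteq V(G)$ of $t\geq 2$ \emph{terminals}. The task is to connect the terminals by an edge set of least total weight.\footnote{Weights are encoded in binary. Our time bounds omit a factor polynomial in their bit length. Logarithms are to base~$2$.} In the directed version we are also given a \emph{root} $r$, and a \emph{Steiner tree} is an out-tree rooted at $r$ that contains $T$. The undirected problem is the special case in which every edge is replaced by two opposite arcs and the root is a terminal.

\paragraph{Parameterization by Number of Terminals}
The dynamic program of Dreyfus and Wagner~\cite{DW} takes $3^tn^{O(1)}$ time. The base of the exponential has been lowered to $2+\varepsilon$ by Fuchs et al.~\cite{Fuchs}, and to $2$ for small weights by Bj\"orklund et al.~\cite{BHKK}. Time $2^{O(t)}n^{O(1)}$ is also attainable in polynomial space~\cite{FKLPS}.

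\paragraph{Planar Steiner Tree}
On planar graphs the problem can be solved in $2^{O(\sqrt n)}$ time; see~\cite{Meanders} for recent work on the constant. Marx, Pilipczuk and Pilipczuk~\cite{MPP} found an algorithm with running time $n^{O(\sqrt t)}W$ for weights up to $W$. They also proved that time $2^{o(t)}n^{O(1)}$ would contradict the Exponential Time Hypothesis (ETH). Bhore, Esmer, Marx and W\k{e}grzycki~\cite{BEMW} later obtained time $n^{O(\sqrt t)}$ for a broad class of weighted geometric intersection graphs, which generalizes the planar case.

\paragraph{Terminals on Few Faces}
The number $k$ of faces needed to cover the terminals is at most $t$, and can be far smaller. Erickson, Monma and Veinott~\cite{EMV} solved {\pPST} in $n^{O(k)}$ time. Kisfaludi-Bak, Nederlof and van Leeuwen~\cite{KNL} improved this to $2^{O(k)}n^{O(\sqrt k)}$ time and polynomial space, which to our knowledge is still the best bound for this parameter. By a reduction from \textsc{Grid Tiling}, they showed that time $f(k)n^{o(\sqrt k)}$ would contradict ETH. Their factor $2^{O(k)}$ dominates the running time once $k$ exceeds $\log^2n$, and they asked whether it can be removed~\cite[Section~5]{KNL}.

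Refutations of ETH were announced in October 2026 (see~\cite{ETHfalse}, and~\cite{HM} for consequences for {\pST} in general graphs). Our results depend neither on ETH nor on its refutation.

\subsection{Our Results}

We answer the question of~\cite{KNL} affirmatively, with a bound that improves further when there are few terminals. Throughout the paper we write
\[
\lambda=\log\left(2+\frac{t}{\log n}\right).
\]

\begin{theorem}\label{thm:main}
Let $G$ be a plane directed or undirected graph on $n$ vertices with nonnegative integer weights, and let $k$ faces be given that together contain all $t$ terminals. A Steiner tree of minimum weight can be computed deterministically in $2^{O(\sqrt{k\lambda\log n})}n^{O(1)}$ time and polynomial space.
\end{theorem}

\begin{corollary}\label{cor:bounds}
The running time in Theorem~\ref{thm:main} is bounded by each of the following, where all hidden constants are absolute:
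\begin{enumerate}[(i)]
\item $n^{O(\sqrt k)}$;
\item $t^{O(a)}n^{O(b)}$, for all $a,b\geq 1$ with $ab\geq k$;
\item $2^{\varepsilon t}n^{O(\varepsilon^{-1}\log \varepsilon^{-1})}$, for all $0<\varepsilon\leq 1/2$, provided that $k\leq t$.
\end{enumerate}
\end{corollary}

Item~(i) is the bound asked for in~\cite{KNL}. For example, when $k=\sqrt n$ and $t=\Theta(n)$, the earlier algorithms give $2^{O(\sqrt n)}$ at best, whereas item~(i) gives $2^{O(n^{1/4}\log n)}$.

Choosing one face per terminal, we can apply the theorem to any planar instance with $k\leq t$. It then improves on the algorithms parameterized by $t$ as well. When $k=t=\log^2n$, the bounds $2^{O(t)}n^{O(1)}$, $n^{O(\sqrt t)}$ and $2^{O(k)}n^{O(\sqrt k)}$ all equal $2^{O(\log^2n)}$, while ours is $2^{O(\log^{3/2}n\sqrt{\log\log n})}$.

The same proof works on every surface.

\begin{theorem}\label{thm:genus}
If the graph in Theorem~\ref{thm:main} is instead cellularly embedded in a surface of Euler genus $g$, then a Steiner tree of minimum weight can be computed deterministically in polynomial space and time
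\[
2^{O\left(\sqrt{(g+1)(k+g)\lambda\log n}\right)}\cdot n^{O(\sqrt{g+1})}\;\leq\; n^{O\left(\sqrt{(g+1)(k+g)}\right)}.
\]
\end{theorem}

Finally, we give evidence that the trade-off in Corollary~\ref{cor:bounds}(ii) has the right shape. Given the status of ETH, we state this as an unconditional reduction from \textsc{Clique}.

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that the following holds for all fixed integers $b\geq 2$, $d\geq 1$ and reals $\alpha,\beta\geq 0$. Suppose that undirected unit-weight {\pPST} with terminals on at most $db^2$ given faces can be solved in $O(t^\alpha n^\beta)$ time. Then a clique of size $b$ in a $\nu$-vertex graph can be detected in $O(\nu^{\alpha/d+c\beta}+\nu^c)$ time.
\end{theorem}

For $k=db^2$, our algorithm achieves $\alpha=O(db)$ and $\beta=O(b)$. Achieving $\alpha=o(db)$ and $\beta=o(b)$ as $b$ grows, for any choice of $d=d(b)$, would give exponent $o(b)$ for $b$-\textsc{Clique}. The case $d=1$ follows from the reduction in~\cite{KNL}.

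\subsection{Our Techniques}

\paragraph{Our Algorithm}
The algorithm of~\cite{KNL} guesses a separator of $O(\sqrt k)$ vertices, and then guesses the side of each terminal face. The second guess costs $2^{O(k)}$. We use separators that determine their own sides, and obtain them in two steps.

First, we compute a polynomial-size list of trees, called \emph{pieces}, such that the optimal tree is a disjoint union of $p=O(1+k\lambda/\log n)$ of them. List the terminals face by face. Euler's formula shows that if the optimal tree is cut into $m$ subtrees, then their terminal sets consist of $O(m+k)$ intervals of this list in total. A greedy procedure therefore cuts the tree into $O(1+k/s)$ pieces with $O(s)$ intervals and at most three attachment points each. Such a piece is determined by its intervals and attachment points, and it can be computed by dynamic programming over intervals in the manner of~\cite{DW,EMV}. For $s=\Theta(\log n/\lambda)$, the number of possible pieces is still polynomial.

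Second, we show that any $p$ disjoint pieces have a balanced separation that can be reconstructed from $O(\sqrt p)$ of the pieces and $O(\sqrt p\log n)$ further bits. A recursion then assembles the solution in $n^{O(\sqrt p)}$ time.

Several ingredients come from earlier work. Fuchs et al.~\cite{Fuchs} cut an optimal Steiner tree into subtrees with few terminals. Guessing a separator in the Voronoi diagram of an unknown family of disjoint objects is the technique of Marx and Pilipczuk~\cite{MP}. Bhore et al.~\cite{BEMW} applied it to {\pST} by representing the solution with $O(t)$ objects and paths. Our main new ingredient is the first step, where a single piece may contain many terminals from many faces. For the second step we give a short proof of a Voronoi separator lemma that avoids closed curves, and thus also works on surfaces. It subdivides the Voronoi cells until each has boundedly many neighbours. It then uses an idea from nearest-neighbour classification~\cite{TBP}: sites whose cells do not touch the boundary between two classes can be forgotten.

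\paragraph{Our Lower Bound}
We use the flower gadget of~\cite{KNL} and the verification gadget of~\cite{MPP,KNL} as black boxes. In~\cite{KNL}, one flower with about $\nu$ terminals transmits a number between $1$ and $\nu$. We transmit the number as $d$ digits, using $d$ flowers with about $\nu^{1/d}$ terminals each.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and recalls facts about embedded graphs. Section~\ref{sec:alg} proves Theorems~\ref{thm:main} and~\ref{thm:genus} and Corollary~\ref{cor:bounds}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$. For a directed graph $G$, the terms \emph{edge}, \emph{degree}, \emph{neighbour}, \emph{connected} and \emph{embedding} refer to the underlying simple undirected graph. We may assume that this graph is connected. A vertex set $Y$ is \emph{connected} if it is nonempty and $G[Y]$ is connected. Its closed neighbourhood is $N[Y]$. We let $\dist(v,Y)$ be the least number of edges on a path between $v$ and $Y$, so distances ignore both weights and directions. An \emph{out-tree} is a rooted tree whose arcs point away from the root, and we identify it with its arc set. A vertex $v$ \emph{reaches} a set $U$ in an arc set $Z$ if $(V(G),Z)$ has a directed path from $v$ to every vertex of $U$.

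\paragraph{Surfaces and Balanced Separators}
The sphere has Euler genus $0$, and a reader interested only in planar graphs can take $g=0$ throughout. We use the following standard facts~\cite{MT}. Embeddability in a surface is preserved under deleting and contracting edges. If a nonempty multigraph $J$ is embedded with $f$ faces in a surface of Euler genus $g$, then
\begin{equation}\label{eq:euler}
|V(J)|-|E(J)|+f\geq 2-g,
\end{equation}
whether or not the embedding is cellular. In particular, a simple graph with $m$ vertices and Euler genus at most $g$ has at most $3(m+g)$ edges.

The next theorem is due to Lipton and Tarjan~\cite{LT} for $g=0$. In general it follows from the treewidth bound $O(\sqrt{(g+1)m})$, see~\cite{DMW}, together with~\cite[Lemma~7.20]{book}.

\begin{theorem}\label{thm:sep}
Let $H$ be a graph with $m\geq 1$ vertices and Euler genus at most $g$, with nonnegative vertex weights of total $w$. Then $V(H)$ can be partitioned into sets $A_0,X,A_1$ such that no edge joins $A_0$ to $A_1$, each of $A_0,A_1$ has weight at most $2w/3$, and $1\leq |X|=O(\sqrt{(g+1)m})$.
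\end{theorem}

\section{Algorithm for {\pST} with terminals on few faces}\label{sec:alg}

We prove Theorem~\ref{thm:genus} for directed graphs. Theorem~\ref{thm:main} is the case $g=0$. We may assume that $r$ reaches $T$ in $G$. We begin by bringing the instance into a normal form.

\begin{lemma}\label{lem:normal}
In polynomial time, the instance can be reduced to one with the same number of terminals, with between $n$ and $O(n^2)$ vertices, and with the following properties.
\begin{enumerate}[(N1)]
\item $G$ is connected and has maximum degree at most $3$. The root is not a terminal, and the root and all terminals have degree $1$.
\item $T$ is linearly ordered and divided into at most $k$ intervals $T_1,T_2,\dots$, called \emph{blocks}. Let $G^+$ arise from $G$ by adding, for each $i$, a vertex $c_i$ adjacent to all of $T_i$. Then $G^+$ embeds in the given surface so that the edges around each $c_i$ appear in the order of $T_i$.
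\item All weights are positive, and distinct arc sets have distinct weights.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign each terminal $v$ to one of the given faces that contains it. Draw a new vertex $v'$ inside that face, add the arc $vv'$ with weight $0$, and let $v'$ replace $v$ as a terminal. Likewise, add a new root with an arc of weight $0$ to the old one. The new terminals inside a face form a block. Since the face is an open disc, they can be joined without crossings to a point $c_i$ inside it, and we order the block accordingly.

Next, replace every vertex of degree $\delta\geq 4$ in $G$ by a small directed cycle of $\delta$ arcs of weight $0$, and attach its incident edges to distinct vertices of the cycle in their cyclic order. Now (N1) and (N2) hold. Solutions translate in both directions without increase in weight, by adding or contracting the new arcs and discarding superfluous ones.

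Finally, number the arcs $e_1,\dots,e_m$ and replace $\omega(e_i)$ by $2^m\omega(e_i)+2^{i-1}$. This gives (N3). The added terms sum to less than $2^m$, so an optimum for the new weights is an optimum for the old ones.
\end{proof}

The reduction increases $\log n$ by at most a constant factor and does not increase $\lambda$. It therefore suffices to treat instances in normal form, and from now on $n$ and $\lambda$ refer to such an instance. Let $S$ be the unique lightest arc set in which $r$ reaches $T$. As weights are positive, $S$ is an out-tree rooted at $r$. By (N1), the root has one child in $S$, every vertex has at most two children, and all terminals are leaves.

\subsection{Cutting the Solution into Pieces}

\begin{definition}[Piece]
A \emph{piece} is an out-tree $P$ in $G$ whose root has exactly one child. The root is the \emph{anchor} of $P$, and the remaining vertices form the \emph{body} of $P$.
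\end{definition}

Note that the body is connected and that the anchor is adjacent to it. The goal of this subsection is the following lemma.

\begin{lemma}\label{lem:pieces}
In polynomial time one can compute a list $\cP$ of pieces and a positive integer $p_0\leq 1+(6k+4g)\lambda/\log n$ with the following property. The arcs of $S$ can be partitioned into at most $p_0$ pieces from $\cP$ whose bodies partition $V(S)\setminus\{r\}$.
\end{lemma}

A \emph{run} of a set $U\subseteq T$ is a maximal interval of $T$ contained in $U$, and $\run(U)$ is the number of runs. Clearly $\run(U\cup U')\leq\run(U)+\run(U')$. The terminal faces enter the proof only through the next bound.

\begin{lemma}\label{lem:runs}
If $Y_1,\dots,Y_m$ are pairwise disjoint connected vertex sets of $G$ whose union contains $T$, then
\[
\sum_{j=1}^m\run(Y_j\cap T)\leq 2m+3k+2g.
\]
\end{lemma}

\begin{proof}
View each block as cyclically ordered. Call a terminal a \emph{break} if it and its cyclic predecessor in its block lie in different sets $Y_j$. Every run counted in the sum starts at a break or at the first terminal of a block. Hence it suffices to show that there are at most $2(m+k+g)$ breaks. We may assume that there is at least one.

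In $G^+$, keep only a spanning tree of each $G[Y_j]$ and the edges $c_ix$ for which $x\in T_i$ is a break. Contract the spanning trees and delete all isolated vertices. The result is an embedded bipartite multigraph $J$ with at most $m+k$ vertices and one edge for each break.

A block that has a break has at least two, and two cyclically consecutive breaks of a block lie in different sets $Y_j$. Thus every $c_i$ in $J$ has degree at least two, and consecutive edges around it lead to different vertices. Every facial walk of $J$ passes through some $c_i$, so it visits at least three vertices. As $J$ is bipartite, the walk has length at least four. Therefore $J$ has at most $|E(J)|/2$ faces, and~\eqref{eq:euler} gives $|E(J)|\leq 2(m+k+g)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Set
\[
s=3+\left\lceil\frac{\log n}{\lambda}\right\rceil,\qquad p_0=\left\lceil\frac{6k+4g}{s-3}\right\rceil .
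\]
We first define the partition of $S$, and then show how to list its pieces without knowing $S$.

Process the vertices $v\neq r$ of $S$ from the leaves upwards, and \emph{mark} some of them as follows. Let $Y_v$ consist of $v$ and the sets $Y_u$ of all unmarked children $u$ of $v$. Let $e(v)$ be the number of marked vertices whose parent lies in $Y_v$. Call $v$ \emph{heavy} if $\run(Y_v\cap T)>s$. Mark $v$ if it is heavy, if $e(v)\geq 2$, or if it is the child of $r$.

An unmarked vertex $u$ has $\run(Y_u\cap T)\leq s$ and $e(u)\leq 1$. Every vertex has at most two children, and terminals have none. Hence every $v\neq r$ in $S$ satisfies
\begin{equation}\label{eq:small}
\run(Y_v\cap T)\leq 2s\qquad\text{and}\qquad e(v)\leq 2.
\end{equation}
Let $S_v$ be the set of arcs of $S$ with both ends in $Y_v$. For marked $v$, the set $S_v$ together with the arc of $S$ entering $v$ is a piece $P_v$ with body $Y_v$. These pieces partition the arcs of $S$, and their bodies partition $V(S)\setminus\{r\}$.

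\begin{claim}
At most $p_0$ vertices are marked.
\end{claim}

\begin{proof}
Let $m$ vertices be marked, of which $h$ are heavy. We may assume $m\geq 2$. Contracting the bodies in $S-r$ gives a rooted tree on the marked vertices, in which $v$ has $e(v)$ children. A leaf of this tree is not its root and has $e(v)=0$, so it is heavy. The tree therefore has at most $h$ leaves and at most $h-1$ vertices with two children. Counting the three reasons for marking, we get $m\leq h+(h-1)+1=2h$. Lemma~\ref{lem:runs}, applied to the bodies, now gives
\[
(s+1)\,m/2\;\leq\;(s+1)\,h\;\leq\;2m+3k+2g.
\]
Hence $(s-3)m\leq 6k+4g$.
\end{proof}

Let $\cU$ be the family of all sets $U'\cup U''$, where $U'\subseteq T$ has at most $2s$ runs and $U''\subseteq V(G)$ has at most two elements.

\begin{claim}\label{clm:poly}
The family $\cU$ has size $n^{O(1)}$ and can be listed in polynomial time.
\end{claim}

\begin{proof}
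A set $U'$ is specified by at most $4s$ of the $t+1$ gaps before, between and after the terminals. Put $x=2^{-\lambda}\leq 1$. Then
\[
\sum_{i\leq 4s}\binom{t+1}{i}\;\leq\; x^{-4s}(1+x)^{t+1}\;\leq\; 2^{4s\lambda}\exp\bigl(x(t+1)\bigr).
\]
We have $s\lambda\leq 4\lambda+\log n=O(\log n)$ and $x(t+1)\leq\log n+1$, so the right-hand side is $n^{O(1)}$. There are at most $n^2$ choices for $U''$.
\end{proof}

For $v\in V(S)\setminus\{r\}$, let $U_v$ consist of the terminals in $Y_v$ and those vertices of $Y_v$ that have a marked child. By~\eqref{eq:small}, $U_v\in\cU$.

\begin{claim}\label{clm:unique}
$S_v$ is the unique lightest arc set in which $v$ reaches $U_v$.
\end{claim}

\begin{proof}
Clearly $v$ reaches $U_v$ in $S_v$. Suppose that $v$ reaches $U_v$ in $Z$. A path in $S$ from $r$ to a terminal either avoids $Y_v$, or meets it in a subpath that starts at $v$ and ends in $U_v$. Hence $r$ reaches $T$ in $(S\setminus S_v)\cup Z$. The optimality of $S$ gives $\omega(Z)\geq\omega(S_v)$, and uniqueness follows from (N3).
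\end{proof}

The algorithm keeps a table with an entry $Z[v,U]$ for every $v\in V(G)$ and $U\in\cU$. An entry is either undefined or an arc set in which $v$ reaches $U$. Initially $Z[v,U]=\emptyset$ if $U\subseteq\{v\}$, and all other entries are undefined. We perform $n$ rounds. In each round we form all \emph{candidates} $Z_1\cup Z_2\cup E'$, where $Z_1,Z_2$ are defined entries (possibly equal) and $E'$ is a set of at most two arcs. We then set each $Z[v,U]$ to the lightest candidate in which $v$ reaches $U$, if there is one. Every defined entry is itself a candidate, so entries never become heavier.

If $v$ has no unmarked child, then $Z[v,U_v]=\emptyset=S_v$ from the start. Otherwise $S_v$ is the union of $S_u\cup\{vu\}$ over the one or two unmarked children $u$ of $v$. So $S_v$ is a candidate once these sets $S_u$ are in the table. By Claim~\ref{clm:unique} it is then stored as $Z[v,U_v]$ and never replaced. By induction on the height of $v$, after $n$ rounds we have $Z[v,U_v]=S_v$ for all $v\in V(S)\setminus\{r\}$.

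Let $\cP$ consist of all pieces that can be obtained by adding one arc to a table entry. Then $\cP$ contains every $P_v$. By Claim~\ref{clm:poly}, the whole computation takes polynomial time.
\end{proof}

\subsection{Separators with Short Descriptions}

In this subsection we ignore directions and weights. For every connected set $Y$, we fix a rooted spanning tree $R_Y$ of $G$ by some deterministic polynomial-time rule of the following form. Take a rooted spanning tree of $G[Y]$, and give each $v\notin Y$ a parent that is one step closer to $Y$. Let $R_Y(v)$ be the path in $R_Y$ from $v$ to the root.

Let $\cF$ be a nonempty family of pairwise disjoint connected sets. The \emph{owner} of a vertex $v$ in $\cF$ is the set $Y\in\cF$ that minimizes $\dist(v,Y)$. Ties are broken by a fixed lexicographic order on the subsets of $V(G)$.

\begin{observation}\label{obs:owner}
Let $Y$ be the owner of $v$ in $\cF$.
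\begin{enumerate}[(i)]
\item If $Y\in\cX\subseteq\cF$, then $Y$ is the owner of $v$ in $\cX$.
\item $Y$ is the owner in $\cF$ of every vertex of $R_Y(v)$.
\end{enumerate}
\end{observation}

\begin{proof}
The first item is immediate. For the second, a step from a vertex outside $Y$ to its parent lowers the distance to $Y$ by one, and lowers the distance to any other set by at most one. So it does not change the owner. Once the path enters $Y$ it stays there, and $Y$ owns its own vertices because the sets are disjoint.
\end{proof}

\begin{definition}[Code]\label{def:code}
A \emph{code of size $q$} is a triple $(\cX,\sigma,F)$. Here $\cX$ is a nonempty family of at most $q$ pairwise disjoint connected sets, $\sigma\colon\cX\to\{0,1\}$, and $F$ is a set of at most $q$ edges. The \emph{colouring} of the code is the map $\chi\colon V(G)\to\{0,1\}$ given by
\[
\chi(v)\equiv\sigma(Y)+|F\cap E(R_Y(v))| \pmod 2,\qquad\text{where $Y$ is the owner of $v$ in $\cX$.}
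\]
\end{definition}

The colouring can be computed from the code in polynomial time.

\begin{lemma}\label{lem:code}
There is an absolute constant $c_0$ with the following property. Let $p\geq g+1$, and let $\cF$ be a nonempty family of at most $p$ pairwise disjoint connected sets of $G$. Then there is a code $(\cX,\sigma,F)$ of size $q(p):=\lceil c_0\sqrt{(g+1)p}\,\rceil$ with $\cX\subseteq\cF$, and a partition of $\cF\setminus\cX$ into families $\cF_0,\cF_1$, such that for $i\in\{0,1\}$:
\begin{enumerate}[(a)]
\item $|\cF_i|\leq 2p/3$, and
\item for every $Y\in\cF_i$, the colouring of the code equals $i$ on all of $N[Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{cell} of $Y\in\cF$ is the set $C_Y\supseteq Y$ of vertices that $Y$ owns in $\cF$. The cells partition $V(G)$. By Observation~\ref{obs:owner}(ii), $C_Y$ induces a subtree of $R_Y$ that contains the root. Let $R$ be the spanning forest of $G$ formed by these subtrees.

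For $E'\subseteq E(R)$, call the vertex sets of the components of $R-E'$ \emph{parts}. Let $H(E')$ be the simple graph on the parts in which two parts are adjacent if an edge of $G$ joins them. This graph is a minor of $G$, so its Euler genus is at most $g$. Call $E'$ \emph{admissible} if every part that is not a whole cell has degree at least $12$ in $H(E')$. The empty set is admissible. Fix an inclusion-wise maximal admissible set $E'$, and write $H=H(E')$.

\begin{claim}\label{clm:refine}
$H$ has at most $3p$ vertices and maximum degree at most $33$.
\end{claim}

\begin{proof}
There are $|\cF|+|E'|$ parts, and at least $|E'|$ of them are not whole cells. Summing degrees gives
\[
12|E'|\;\leq\;2|E(H)|\;\leq\;6(p+|E'|+g).
\]
Thus $|E'|\leq p+g$, and $H$ has at most $2p+g\leq 3p$ vertices.

Now consider a part $Q$. For each neighbour of $Q$ in $H$, select one edge of $G$ from $Q$ to that neighbour, and place a token on its end in $Q$. Suppose that some edge of the tree $R[Q]$ has at least $12$ tokens on each side. Adding this edge to $E'$ splits $Q$ into two parts of degree at least $12$, and does not decrease the degree of any other part. This contradicts the maximality of $E'$.

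Hence we can orient every edge of $R[Q]$ away from a side with at most $11$ tokens. Some vertex $v$ of this tree has no outgoing edge. Every token either lies behind a tree edge at $v$, or belongs to a selected edge at $v$. So each of the at most three edges of $G$ at $v$ accounts for at most $11$ tokens, and $Q$ has at most $33$ neighbours.
\end{proof}

Give weight $1$ to each part that contains the root of $R_Y$ for some $Y\in\cF$, and weight $0$ to all other parts. The total weight is $|\cF|$. Theorem~\ref{thm:sep} and Claim~\ref{clm:refine} give a partition $A_0,X,A_1$ of $V(H)$ with $1\leq|X|=O(\sqrt{(g+1)p})$. Define $\chi^*(v)=1$ if $v$ lies in a part from $A_1$, and $\chi^*(v)=0$ otherwise. Call an edge of $G$ \emph{bichromatic} if $\chi^*$ differs on its ends. Such an edge joins a part in $X$ to a part in $A_1$. We define the code as follows.
\begin{itemize}
\item $\cX$ consists of the sets $Y\in\cF$ whose cell contains a part from $N_H[X]$.
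\item $\sigma(Y)$ is the value of $\chi^*$ at the root of $R_Y$.
\item $F$ is the set of bichromatic edges of $R$.
\end{itemize}
We have $1\leq|\cX|\leq 34|X|$. The parts are subtrees of the forest $R$, so any two of them are joined by at most one edge of $R$. Hence $|F|\leq 33|X|$, and the code has size $q(p)$ for a suitable $c_0$. By the choice of $\cX$,
\begin{equation}\label{eq:boundary}
\text{if $x$ is an end of a bichromatic edge, then the owner of $x$ in $\cF$ belongs to $\cX$.}
\end{equation}

\begin{claim}
The colouring of $(\cX,\sigma,F)$ is $\chi^*$.
\end{claim}

\begin{proof}
Let $v$ be a vertex and $Y$ its owner in $\cX$. Consider a bichromatic edge $xy$ of the path $R_Y(v)$. By Observation~\ref{obs:owner}(ii), applied to $\cX$, the set $Y$ owns $x$ and $y$ in $\cX$. By~\eqref{eq:boundary} and Observation~\ref{obs:owner}(i), each of $x,y$ has the same owner in $\cF$ as in $\cX$. Thus $x,y\in C_Y$. So $xy$ is an edge of $R$, and therefore of $F$. Conversely, every edge of $F$ is bichromatic. Hence $|F\cap E(R_Y(v))|$ is exactly the number of times $\chi^*$ changes along $R_Y(v)$, and the formula in Definition~\ref{def:code} evaluates to $\chi^*(v)$.
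\end{proof}

Finally, let $Y\in\cF\setminus\cX$. The part containing the root of $R_Y$ is not in $X$, so it lies in $A_i$ for some $i$, and we put $Y$ into $\cF_i$. The weight bound on $A_i$ gives (a). By~\eqref{eq:boundary}, no bichromatic edge has an end in $Y$. As $Y$ is connected, $\chi^*$ is constant on $N[Y]$, and its value at the root of $R_Y$ is $i$. This gives (b).
\end{proof}

\subsection{The Recursion}

Fix the list $\cP$ from Lemma~\ref{lem:pieces}. We attach ranks to the pieces, so that reachability from $r$ becomes a covering condition.

\begin{definition}[Cover]
A \emph{ranked piece} is a pair $(P,h)\in\cP\times[n]$. It \emph{supplies} all pairs $(v,h')$ with $v$ in the body of $P$ and $h\leq h'\leq n$. It \emph{demands} the pair $(a,h-1)$, where $a$ is the anchor of $P$. For a set $\cF$ of ranked pieces, let $\supply(\cF)$ and $\dem(\cF)$ be the sets of pairs that its members supply and demand. Given $B,D\subseteq V(G)\times\{0,\dots,n\}$, we call $\cF$ a \emph{cover} of $(B,D)$ if
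\[
D\cup\dem(\cF)\subseteq B\cup\supply(\cF).
\]
The \emph{cost} of $\cF$ is $\sum_{(P,h)\in\cF}\omega(P)$. We call $\cF$ \emph{disjoint} if its members have pairwise disjoint bodies.
\end{definition}

The set $B$ records what earlier levels of the recursion have paid for, and $D$ records what they require. We identify a disjoint set of ranked pieces with the family of its bodies when using it in a code.

\begin{algorithm}[ht]
\caption{$\mathtt{cover}(B,D,p)$}\label{alg:cover}
\begin{algorithmic}[1]
\STATE \textbf{if} $D\subseteq B$ \textbf{then return} $\emptyset$\label{l:empty}
\IF{$p\leq g+1$}
\STATE try all sets of at most $p$ ranked pieces and \textbf{return} a cheapest cover, or \textsf{fail} if none is a cover\label{l:base}
\ENDIF
\STATE $\mathsf{Best}\gets\textsf{fail}$, which has cost $\infty$
\FOR{every code $(\cX,\sigma,F)$ of size $q(p)$ in which $\cX$ is a disjoint set of ranked pieces}\label{l:loop}
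\STATE $\chi\gets$ the colouring of the code
\STATE $B'\gets B\cup\supply(\cX)$
\FOR{$i\in\{0,1\}$}
\STATE $D_i\gets\{(v,h)\in D\cup\dem(\cX):\chi(v)=i\}$
\STATE $\mathsf{Best}_i\gets\mathtt{cover}(B',D_i,\lfloor 2p/3\rfloor)$
\ENDFOR
\IF{neither call failed and $\cX\cup\mathsf{Best}_0\cup\mathsf{Best}_1$ is cheaper than $\mathsf{Best}$}
\STATE $\mathsf{Best}\gets\cX\cup\mathsf{Best}_0\cup\mathsf{Best}_1$
\ENDIF
\ENDFOR
\STATE \textbf{return} $\mathsf{Best}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cover}
For $p\geq 1$, Algorithm~\ref{alg:cover} either fails or returns a cover of $(B,D)$. If $(B,D)$ has a disjoint cover $\cF$ with $|\cF|\leq p$, then the algorithm returns a cover whose cost is at most that of $\cF$.
\end{lemma}

The returned cover need not be disjoint, and it may have more than $p$ members.

\begin{proof}
We use induction on $p$. Both statements are clear if the algorithm returns on Line~\ref{l:empty} or Line~\ref{l:base}. So assume $D\not\subseteq B$ and $p\geq g+2$. Then $1\leq\lfloor 2p/3\rfloor<p$.

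\paragraph{Correctness: Feasibility}
Consider an iteration in which neither call fails. By induction,
\[
D_i\cup\dem(\mathsf{Best}_i)\subseteq B\cup\supply(\cX)\cup\supply(\mathsf{Best}_i)\qquad\text{for }i\in\{0,1\}.
\]
Since $D_0\cup D_1=D\cup\dem(\cX)$, the two inclusions together show that $\cX\cup\mathsf{Best}_0\cup\mathsf{Best}_1$ is a cover of $(B,D)$.

\paragraph{Correctness: Optimality}
Let $\cF$ be a disjoint cover with $|\cF|\leq p$. It is nonempty because $D\not\subseteq B$. Lemma~\ref{lem:code} gives a code $(\cX,\sigma,F)$ and a partition $\cF=\cX\cup\cF_0\cup\cF_1$. Consider the iteration of Line~\ref{l:loop} that tries this code.

We claim that $\cF_i$ is a cover of $(B',D_i)$. Let $(v,h)\in D_i\cup\dem(\cF_i)$. Then $\chi(v)=i$. For pairs in $D_i$ this holds by definition. For pairs in $\dem(\cF_i)$ it follows from Lemma~\ref{lem:code}(b), since an anchor is adjacent to its body. The bodies in $\cF_{1-i}$ have colour $1-i$, so $(v,h)\notin\supply(\cF_{1-i})$. But $(v,h)\in B\cup\supply(\cF)$, because $\cF$ is a cover of $(B,D)$. Hence $(v,h)\in B'\cup\supply(\cF_i)$, as claimed.

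Each $\cF_i$ is disjoint and has at most $\lfloor 2p/3\rfloor$ members. By induction, neither call fails, and $\mathsf{Best}_i$ costs no more than $\cF_i$. So $\cX\cup\mathsf{Best}_0\cup\mathsf{Best}_1$ costs no more than $\cF$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:genus}]
Apply Lemmas~\ref{lem:normal} and~\ref{lem:pieces}, and call $\mathtt{cover}(B,D,p_0)$ with
\[
B=\{r\}\times\{0,\dots,n\},\qquad D=T\times\{n\}.
\]
Take the partition of $S$ from Lemma~\ref{lem:pieces}, and let the rank of each piece be one more than the depth of its anchor in $S$. An anchor other than $r$ lies in the body of a piece of smaller rank, and every terminal lies in some body. So these ranked pieces form a disjoint cover of $(B,D)$ with at most $p_0$ members and cost $\omega(S)$. By Lemma~\ref{lem:cover}, the call returns a cover $\cF$ of cost at most $\omega(S)$.

Let $Z$ be the union of the pieces in $\cF$. The anchor of each member of $\cF$ is $r$ or lies in the body of a member of smaller rank. By induction on the rank, $r$ reaches every body in $Z$, and hence reaches $T$. Since $\omega(Z)\leq\omega(S)$, we conclude that $Z=S$.

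It remains to bound time and space. There are $n^{O(1)}$ ranked pieces. A call with parameter $p\leq g+1$ thus takes time $n^{O(p)}\leq n^{O(\sqrt{(g+1)p})}$. Any other call tries $n^{O(q(p))}$ codes. For each it spends polynomial time and makes two calls with parameter $\lfloor 2p/3\rfloor$. The total time is therefore $n^{O(\xi)}$, where
\[
\xi=\sum_{j\geq 0}\sqrt{(g+1)(2/3)^jp_0}=O\Bigl(\sqrt{(g+1)p_0}\Bigr)=O\left(\sqrt{g+1}+\sqrt{\frac{(g+1)(k+g)\lambda}{\log n}}\right).
\]
This is the first bound of Theorem~\ref{thm:genus}. The second follows from $\lambda=O(\log n)$ and $k\geq 1$. The recursion has depth $O(\log(p_0+1))$, and each call generates its codes one at a time, so polynomial space suffices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
Item~(i) follows from $\lambda=O(\log n)$. For item~(ii), use $\lambda\leq\log(2+t)\leq 2\log t$ and
\[
2\sqrt{k\log t\log n}\leq 2\sqrt{(a\log t)(b\log n)}\leq a\log t+b\log n.
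\]
For item~(iii), put $x=t/\log n$. As $k\leq t$, the running time is at most $n^{\psi(x)+O(1)}$, where $\psi(x)=C\sqrt{x\log(2+x)}$ for a constant $C$. If $C'$ is a sufficiently large constant, then $x_0=C'\varepsilon^{-2}\log\varepsilon^{-1}$ satisfies $\psi(x_0)\leq\varepsilon x_0$. The function $\psi(x)$ is increasing and $\psi(x)/x$ is decreasing, so $\psi(x)\leq\varepsilon x+\varepsilon x_0$ for all $x>0$. Since $n^{\varepsilon x}=2^{\varepsilon t}$, the bound follows.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. The layout and its analysis follow~\cite[Section~4]{KNL}, except that values travel between rows one digit at a time.

\subsection{Flower and Verification Gadgets}

The first gadget is restated from~\cite{KNL} with its weights scaled to integers. In the last item, the freedom to choose $\ell$ comes from the rotational symmetry of the gadget.

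\begin{theorem}[{\cite[Theorem~21]{KNL}}]\label{thm:flower}
For every power of two $L\geq 2$, one can construct in time $L^{O(1)}$ an integer $\Phi$ and a plane graph, the \emph{flower}, with positive integer weights bounded by $L^{O(1)}$. It has $2L$ terminals on one inner face, and $2L$ other vertices $u_1,\dots,u_{2L}$, its \emph{portals}, in this order on the outer face. Call a forest \emph{valid} if it contains all terminals and each of its trees contains a terminal and a portal.
\begin{enumerate}[(i)]
\item Every valid forest has weight at least $\Phi$.
\item In a valid forest of weight $\Phi$, every tree contains exactly one portal, and the forest contains at least one of any $L$ consecutive portals. If it has exactly two trees, then its portals are $u_\ell$ and $u_{L+\ell}$ for some $\ell\in[L]$.
\item For every $\ell\in[L]$, some valid forest of weight $\Phi$ has exactly the portals $u_\ell$ and $u_{L+\ell}$.
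\end{enumerate}
\end{theorem}

The second gadget extends a construction from~\cite{MPP}.

\begin{lemma}[{\cite[Lemma~23]{KNL}}]\label{lem:verify}
Given sets $I_1,\dots,I_L\subseteq[N]$, one can construct in time $(NL)^{O(1)}$ a plane graph, the \emph{verification gadget}, with positive integer weights bounded by $(NL)^{O(1)}$. Its portals $p_1,\dots,p_N,w_1,\dots,w_L,q_N,\dots,q_1$ lie in this order on the outer face. For an explicit integer $\Lambda=(NL)^{O(1)}$ depending only on $N$ and $L$, the following hold.
\begin{enumerate}[(i)]
\item If $z\in I_\ell$, then some connected subgraph of weight $\Lambda$ contains $p_z$, $q_z$ and $w_\ell$.
\item A connected subgraph containing $p_z$, $q_{z'}$ and $w_\ell$ has weight at least $\Lambda$. If its weight is $\Lambda$, then $z=z'\in I_\ell$, and it contains no portal $w_{\ell'}$ with $\ell'\neq\ell$.
\end{enumerate}
\end{lemma}

We call the indices $z\in[N]$ \emph{tracks}. We draw the gadget in a rectangle, with the $p$-portals on the left and the $q$-portals on the right. The $w$-portals lie on the top (an \emph{upward} gadget) or, after a reflection, on the bottom (a \emph{downward} gadget). Because the sets $I_\ell$ are arbitrary, we may rename the tracks and the $w$-portals freely. We number the tracks from top to bottom. We number the $w$-portals from left to right in downward gadgets, and from right to left in upward gadgets.

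\subsection{Construction}

Let $\Gamma$ be a simple graph on $\nu\geq 2$ vertices, and let $L$ be the least power of two with $L^d\geq\nu$. Then $2\leq L\leq 2\nu^{1/d}$. Give each vertex $y$ of $\Gamma$ a distinct string of \emph{digits} $y[1],\dots,y[d]\in[L]$. For $i,j\in[b]$, define
\[
M_{i,j}=\begin{cases}\{(x,x):x\in V(\Gamma)\}&\text{if }i=j,\\ \{(x,y):xy\in E(\Gamma)\}&\text{if }i\neq j.\end{cases}
\]
Then $\Gamma$ has a clique of size $b$ if and only if there are vertices $x_1,\dots,x_b,y_1,\dots,y_b$ with $(x_i,y_j)\in M_{i,j}$ for all $i,j$. We call such vertices a \emph{tiling}. We take $N=\nu^2$ and identify the tracks with the pairs $(x,y)$ in lexicographic order.

The graph consists of $b$ \emph{rows}, drawn one below another. Row $i$ is a left-to-right sequence of verification gadgets, divided into \emph{groups} $(i,1),\dots,(i,b)$. For $\delta=1,\dots,d$ in turn, group $(i,j)$ contains an upward gadget if $i>1$, and a downward gadget if $i<b$. These gadgets have \emph{index} $(i,j,\delta)$ and use the sets
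\[
I_\ell=\{(x,y)\in M_{i,j}:y[\delta]=\ell\}\qquad(\ell\in[L]).
\]
Every group is nonempty because $b\geq 2$. We add terminals $r,h_1,\dots,h_b$, and connect each row $i$ by \emph{links}, which are arranged in \emph{layers}.
\begin{itemize}
\item One layer joins $r$ to all $p$-portals of the first gadget. Another joins all $q$-portals of the last gadget to $h_i$.
\item Between consecutive gadgets of a group, one layer joins $q_z$ in the first to $p_z$ in the second, for every track $z$.
\item Between consecutive groups we place a new vertex $v_x$ for each $x\in V(\Gamma)$. One layer joins each $v_x$ to all portals $q_{(x,y)}$ of the preceding gadget. Another joins each $v_x$ to all portals $p_{(x,y)}$ of the following gadget.
\end{itemize}
For all $i\in[b-1]$, $j\in[b]$ and $\delta\in[d]$ we add a flower, including its terminals. For each $\ell\in[L]$, we identify its portal $u_\ell$ with $w_\ell$ of the downward gadget with index $(i,j,\delta)$, and its portal $u_{L+\ell}$ with $w_\ell$ of the upward gadget with index $(i+1,j,\delta)$.

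There are $f=db(b-1)$ flowers and $2f$ verification gadgets. Let $m$ be the number of layers. Give every link the weight $\mu_1=2f\Lambda+1$, multiply all weights in the flowers by $\mu_2=(m+1)\mu_1$, and set
\[
K=f\mu_2\Phi+m\mu_1+2f\Lambda.
\]

Tracks with the same first coordinate are consecutive, so the links can be drawn without crossings. The downward gadgets of a row and the upward gadgets of the next row occur in the same order. By our numbering of the $w$-portals, the flowers therefore fit side by side between the rows. Hence the graph is plane. The terminals $r,h_1,\dots,h_b$ lie on its outer face, so all $2Lf+b+1$ terminals lie on $f+1\leq db^2$ faces.

\subsection{Correctness}

\begin{lemma}\label{lem:equiv}
There is a tiling if and only if the constructed graph has a Steiner tree of weight at most $K$.
\end{lemma}

\begin{proof}
Suppose that a tiling is given. In each gadget with index $(i,j,\delta)$, take the subgraph from Lemma~\ref{lem:verify}(i) for $z=(x_i,y_j)$ and $\ell=y_j[\delta]$. One link from each layer suffices to connect these subgraphs to $r$ and to the terminals $h_i$. In each flower, take the forest from Theorem~\ref{thm:flower}(iii) for the corresponding digit $\ell=y_j[\delta]$. The union is connected, contains all terminals, and has weight $K$.

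Conversely, let $S$ be a Steiner tree of weight at most $K$. The edges of $S$ in a flower form a forest that contains all terminals of the flower. Each of its trees contains a portal, as it is connected to $r$ in $S$. Discarding the trees without terminals leaves a valid forest, so $S$ has weight at least $\mu_2\Phi$ in every flower. These weights are multiples of $\mu_2$, and $K<(f\Phi+1)\mu_2$. Hence $S$ has weight exactly $\mu_2\Phi$ in every flower, and no tree was discarded. By Theorem~\ref{thm:flower}(ii), each tree contains just one portal. Consequently, a path in $S$ between two vertices of the rows, including $r$ and the $h_i$, uses no flower edge.

In particular, the path in $S$ from $r$ to $h_i$ stays in row $i$, and so it uses a link from every layer of that row. Since $K<f\mu_2\Phi+(m+1)\mu_1$, the tree $S$ contains exactly one link from each layer.

Consider a verification gadget in row $i$. Exactly two links of $S$ touch it, at portals $p_z$ and $q_{z'}$, and the path from $r$ to $h_i$ connects these portals inside the gadget. Call a $w$-portal \emph{used} if it belongs to the forest of the attached flower. By Theorem~\ref{thm:flower}(ii), the gadget has a used portal. The path in $S$ from a used portal to $r$ avoids flower edges, so it leaves the gadget through $p_z$ or $q_{z'}$. Thus a single component of the restriction of $S$ to the gadget contains $p_z$, $q_{z'}$ and all used portals. By Lemma~\ref{lem:verify}(ii), this component has weight at least $\Lambda$. Only $2f\Lambda$ of the budget remains for the $2f$ gadgets, so its weight is exactly $\Lambda$. Hence the gadget has exactly one used portal $w_\ell$, and $z=z'\in I_\ell$.

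The links inside group $(i,j)$ now force all its gadgets to use the same track $(x_{i,j},y_{i,j})\in M_{i,j}$. Between consecutive groups, the path from $r$ to $h_i$ passes through a single vertex $v_x$, so $x_{i,j}$ does not depend on $j$. Each flower has exactly two used portals, and therefore exactly two trees. Theorem~\ref{thm:flower}(ii) gives $y_{i,j}[\delta]=y_{i+1,j}[\delta]$ for all $\delta\in[d]$, so $y_{i,j}$ does not depend on $i$. The tracks thus define a tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Replace each edge of weight $w$ by a path of $w$ unit-weight edges. This preserves the optimum and the faces. All sizes and weights in the construction are $(bd\nu)^{O(1)}$. So there is an absolute constant $c$ such that, for fixed $b$ and $d$, the resulting instance is built in $O(\nu^c)$ time and has $n=O(\nu^c)$ vertices. It has $t=2Lf+b+1=O(\nu^{1/d})$ terminals. The assumed algorithm solves it in $O(\nu^{\alpha/d+c\beta})$ time, and by Lemma~\ref{lem:equiv} this decides whether $\Gamma$ has a clique of size $b$.
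\end{proof}

\section{Concluding Remarks}\label{sec:conc}

We have shown that {\pPST} with terminals on $k$ faces can be solved in $n^{O(\sqrt k)}$ time and polynomial space, and faster when there are few terminals. The embedding is used only through Euler's formula and the separator theorem. We close with two questions.

First, can $\lambda$ be replaced by $\log(2+t/k)$ in Theorem~\ref{thm:main}? For $k=t$ this would give time $2^{O(\sqrt{t\log n})}n^{O(1)}$, and it would remove the factor $\log\varepsilon^{-1}$ from Corollary~\ref{cor:bounds}(iii). Our proof loses this factor because the runs of a piece may lie anywhere in the list of terminals.

Second, does Corollary~\ref{cor:bounds}(iii) extend to all graph classes that exclude a fixed minor? The proof of Lemma~\ref{lem:code} relies on sparsity, small separators and bounded degree. The first two are available in these classes, but the degree reduction of Lemma~\ref{lem:normal} can create large clique minors.

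\end{document}
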